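\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mdframed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{model}[theorem]{Model}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Sub}{\mathtt{Sub}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\title{List-Decodable Subspace Recovery by Averaging Neighbors}
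\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Among $n$ points in $\R^d$, an $\alpha$ fraction are sampled from a distribution
whose covariance is an unknown projector $\Pi_*$, and an adversary supplies the
others. Bakshi and Kothari used the sum-of-squares method to compute, in fixed
polynomial time, $O(1/\alpha)$ candidates of which one is within $O(1/\alpha)$
of $\Pi_*$ in Frobenius norm.

We give a short, elementary proof of their theorem. The algorithm maximizes one
concave function of a weighted graph on the samples, picks random vertices, and
averages $x_jx_j^\top$ over the neighbors of each. Its analysis consists of one
exchange argument and one application of Cauchy--Schwarz. It needs no
sum-of-squares proofs, no filtering invariant and no dimension reduction. Of the
two distributional assumptions in the original proof we use only one, bounded
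variance of degree $2$ polynomials.
\end{abstract}

\section{Introduction}

Suppose that one data point in a hundred is a genuine sample from an unknown
subspace, and that the other ninety-nine were written by someone who wants to
hide it. The forger can plant many decoy subspaces, each as convincing as the
real one, so the most we can ask for is a short list of candidates. How hard is
it to produce such a list?

Bakshi and Kothari~\cite{BK21} showed that polynomial time suffices, with a list
size and an error that do not depend on the dimension. Their proof derives
H\"older, hypercontractivity and cancellation inequalities inside the
sum-of-squares (SoS) proof system, and then rounds a high-entropy
pseudo-distribution. In this paper we prove the theorem from scratch by putting
weights on \emph{pairs} of samples. With this choice the problem is convex from
the start, and the solution can be rounded by taking averages.

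\subsection{Our Results}

We work in the model of~\cite{BK21}.

\begin{model}
Let $0<\alpha<1$, let $\Pi_*$ be the orthogonal projector onto a subspace of
$\R^d$, and let $\cD$ have mean $0$ and covariance $\Pi_*$. An input from
$\Sub_{\cD}(\alpha,\Pi_*)$ is a sequence $x_1,\dots,x_n$. An unknown set $\cI$
of $\alpha n$ indices, the \emph{inliers}, carries independent draws from $\cD$.
The other points are arbitrary and may depend on the inliers.
\end{model}

\begin{definition}[Bounded Variance]\label{def:var}
For $C\ge1$, the distribution $\cD$ has \emph{$C$-bounded variance} if every
$Q\in\R^{d\times d}$ satisfies
\[
\E_{x\sim\cD}\bigl(x^\top Qx-\tr(Q\Pi_*)\bigr)^2\le C\|Q\|_F^2 .
\]
\end{definition}

Gaussians and the uniform distribution on $\{\pm1\}^r$, placed isometrically in
the subspace, satisfy this with $C=2$. As in~\cite{BK21}, the algorithm is given
$\alpha$ and $C$.

\begin{theorem}\label{thm:main}
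Let $\cD$ have mean $0$, covariance $\Pi_*$ and $C$-bounded variance. Given
$n\ge1600\,d^4/\alpha$ points from $\Sub_{\cD}(\alpha,\Pi_*)$,
Algorithm~\ref{alg} runs in time $O(n^6)$ and outputs $\lceil72/\alpha\rceil$
projection matrices. With probability at least $0.99$, one of them satisfies
\[
\|\hat\Pi-\Pi_*\|_F\le 336\sqrt C/\alpha .
\]
\end{theorem}

The main theorem of~\cite{BK21} (Theorem~1.4, restated as Theorem~4.1) has list
size $O(1/\alpha)$, error $O(C^2/\alpha)$, sample size
$\Omega((d\log d/\alpha)^{16})$ and running time $O(n^{18})$.
Theorem~\ref{thm:main} is at least as strong in each respect. We do not treat
their second result, on arbitrarily small error under anti-concentration.

\begin{remark}[On the hypotheses]\label{rem:hyp}
Bakshi and Kothari assume certifiable hypercontractivity and bounded variance,
the latter with $\|\Pi_*Q\Pi_*\|_F\le\|Q\|_F$ on the right-hand side. Both
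assumptions appear in their abstract and as constraints in their program, but
the displayed theorem mentions only the first. The second has to be read into
it, since Appendix~\ref{app} shows that the statement is false under
hypercontractivity alone. The first turns out to be unnecessary.
\end{remark}

\paragraph{Comparison with Prior Proofs.}
Definition~\ref{def:var} says that $xx^\top$, viewed as a vector, has mean
$\Pi_*$ and covariance at most $C\cdot\Id$. The theorem can therefore also be
deduced from list-decodable \emph{mean} estimation~\cite{CSV17}, which moves the
whole difficulty into that result. The simplest proof of that result known to us
is the SIFT algorithm of Diakonikolas, Kane, Kongsgaard, Li and
Tian~\cite{DKKLT21}, whose analysis its authors put at about five pages. SIFT
repeatedly whitens the top $\Theta(1/\alpha)$ eigenspace of the weighted data
and lowers the weights of points with large scores. One proves that the scores
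are safe, that safe scores preserve a saturation invariant, and that at
termination this invariant determines the mean outside a low-dimensional
subspace. A separate step then estimates the mean inside that subspace.

Our proof has none of these steps. Their place is taken by
Lemmas~\ref{lem:weight} and~\ref{lem:close}, each of which takes a few lines and
holds for any near-optimal solution, however it was found. SIFT does achieve
more, namely error $O(\sqrt{C/\alpha})$. Our argument gives the $1/\alpha$ rate
of~\cite{BK21}.

\subsection{Related Work}

List-decodable learning goes back to~\cite{BBV08,CSV17}. Subspace recovery in
this model was studied by Raghavendra and Yau~\cite{RY20b} and in~\cite{BK21},
and later as a case of covariance estimation~\cite{IK22,DKLPP23}. Other
algorithms for the mean include~\cite{CMY20,DKK20}. Estimating a covariance as
the mean of $xx^\top$ is a standard device~\cite{DKKLMS16,DKLPP23}.

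\paragraph{Closest earlier arguments.}
Steinhardt, Charikar and Valiant~\cite{SCV18} reconstruct each sample as an
average of many others, and they too obtain a $1/\alpha$ rate. They solve the
reconstruction problem repeatedly inside an outlier-removal loop, and they pass
from spectral to Frobenius error by a rank argument. Diakonikolas, Kane,
Karmalkar, Pensia and Pittas~\cite{DKKPP22} take differences of pairs to cancel
the unknown mean. They filter the pairs, and then extract clusters from the
surviving graph by way of an auxiliary overlap graph. We owe the averaging to
the first paper and the differences to the second. Lemma~\ref{lem:weight} is a
relative of the high-entropy lemmas of~\cite{KKK19,RY20a}, which also test an
optimum against the true inliers. The use of one estimate per sample follows
the rounding by votes of~\cite{KKK19,BK21}. What we have not found in earlier
work is the program~\eqref{eq:program}, and the fact that its row averages
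already solve the problem.

\section{Technical Overview}

Put $y_i=x_ix_i^\top$. The inliers form a cloud around $\Pi_*$ that has bounded
variance in each direction. A single $y_i$ is still a poor estimate, because the
cloud has so many directions. We would like to average over the cloud, but the
variance of a weighted set of points is not convex in the weights, since the
center moves with them.

\paragraph{Weights on pairs.}
We let each sample $i$ choose up to $m\approx\alpha n/2$ neighbors $j$,
fractionally, with weights $w_{ij}$. The graph earns one unit per unit of
weight, and it pays for the largest directional second moment of the differences
$y_i-y_j$ along its edges. No center appears, so the payment is convex in $w$.
A set of $m$ well-behaved inliers can always drop their current neighbors and
choose each other, at a small cost. Hence they have large degree at the optimum.

\paragraph{Any cheap neighbors will do.}
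The neighbors of an inlier may well be outliers, and we never try to tell. The
inliers are concentrated around $\Pi_*$ in every direction, and the edges are
short on average in every direction. So the neighbors of the inliers, taken all
together, are concentrated around $\Pi_*$ as well. Cauchy--Schwarz turns this
into a Frobenius bound for the individual neighborhood averages. The sum that
arises has one term for each sample and none for each coordinate, which is why
the dimension does not appear.

\section{Preliminaries}

We treat matrices as vectors under $\ip{A,B}=\tr(A^\top B)$, so that
$\|A\|_F=\max_{\|Q\|_F=1}\ip{Q,A}$. Running time counts arithmetic operations,
with the customary charge of $O(k^3)$ for diagonalizing a symmetric $k\times k$
matrix.

For symmetric $M$ and an orthogonal projector $P$ we have
$\|M-P\|_F^2=\|M\|_F^2-\ip{P,2M-\Id}$. So a projector nearest to $M$ is the one
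onto the eigenvectors of $M$ with eigenvalue above $1/2$.

To bound the running time we use the textbook guarantee for gradient ascent.

\begin{fact}[{\cite[Theorem 3.2]{Bub15}}]\label{fact:gd}
Let $F$ be concave, and let $\cP$ be a compact convex set that contains $0$ and
lies in the Euclidean ball of radius $R$ around it. Put $w^1=0$, and let
$w^{t+1}$ be the point of $\cP$ nearest to $w^t+\frac{R}{L\sqrt T}g^t$, where
$g^t$ is a supergradient of $F$ at $w^t$ of norm at most $L$. Then
$F\bigl(\frac1T\sum_{t\le T}w^t\bigr)\ge\max_{\cP}F-RL/\sqrt T$.
\end{fact}

\section{Subspace Recovery from One Concave Program}

Set $m=\lceil\alpha n/2\rceil$ and $y_i=x_ix_i^\top$. For
$w\in\R^{n\times n}$, write $s_i=\sum_jw_{ij}$ for the degree of $i$, and let
\[
\Phi(w)=\max_{\|Q\|_F=1}\ \sum_{i,j}w_{ij}\ip{Q,y_i-y_j}^2 .
\]
As a maximum of linear functions with nonnegative coefficients, $\Phi$ is
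convex, subadditive and nondecreasing in every entry. Our program is
\begin{equation}\label{eq:program}
\text{maximize}\quad F(w)=\sum_is_i-\frac{\Phi(w)}{32C}
\quad\text{over}\quad
\cP=\bigl\{w\in[0,1]^{n\times n}: s_i\le m\ \text{for all }i\bigr\}.
\end{equation}

\begin{mdframed}[nobreak=true]
\begin{algorithm}[Averaging Neighbors]\label{alg}\mbox{}
\begin{description}
\item[Given:] Points $x_1,\dots,x_n\in\R^d$ and parameters $\alpha,C$.
\item[Output:] A list of $\lceil72/\alpha\rceil$ projection matrices.
\item[Operation:]\mbox{}
\begin{enumerate}
\item Replace by $0$ each $x_i$ with $\|x_i\|_2^2>3\sqrt C\,d$. (This step
matters only for the running time.)
\item Find $w\in\cP$ with $F(w)\ge\max_{\cP}F-m^2/4$.
\item Draw $\lceil72/\alpha\rceil$ independent uniform indices $i\in[n]$. For
each, output a projector $\hat\Pi_i$ nearest to
$M_i=\frac1{s_i}\sum_jw_{ij}y_j$, where $M_i=0$ if $s_i=0$.
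\end{enumerate}
\end{description}
\end{algorithm}
\end{mdframed}

\subsection{Analysis of Algorithm~\ref{alg}}

Write $z_i=y_i-\Pi_*$. Call $G\subseteq[n]$ \emph{good} if $|G|=m$ and
\begin{equation}\label{eq:good}
\sum_{i\in G}\ip{Q,z_i}^2\le4Cm\qquad\text{whenever }\|Q\|_F=1 .
\end{equation}
The existence of a good set is all that we need from the distribution. In the
next two lemmas, $G$ is a good set and $w$ is the result of Step~2.

\begin{lemma}[Inliers Have Many Neighbors]\label{lem:weight}
We have $\Phi(w)\le32Cmn$ and $\sum_{i\in G}s_i\ge m^2/2$.
\end{lemma}

\begin{lemma}[Neighborhood Averages Are Accurate]\label{lem:close}
We have $\sum_{i\in G}s_i^2\,\|M_i-\Pi_*\|_F^2\le72Cmn^2$.
\end{lemma}

The theorem follows from these by counting.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:sample} below, with probability at least $0.995$ there is a
good set $G$ whose points Step~1 leaves unchanged. Degrees are at most $m$, so
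by Lemma~\ref{lem:weight} at least $m/3$ indices of $G$ have $s_i\ge m/4$. By
Lemma~\ref{lem:close}, at most $72m/21^2<m/6$ indices of $G$ have
$s_i\|M_i-\Pi_*\|_F>21\sqrt C\,n$. Hence at least $m/6\ge\alpha n/12$ indices
satisfy
\[
\|M_i-\Pi_*\|_F\le84\sqrt C\,n/m\le168\sqrt C/\alpha .
\]
Step~3 misses all of them with probability at most $e^{-6}<0.005$. Since $\Pi_*$
is itself a projector, $\|\hat\Pi_i-M_i\|_F\le\|\Pi_*-M_i\|_F$, so passing to
$\hat\Pi_i$ at most doubles the error.

For the running time, carry out Step~2 by Fact~\ref{fact:gd} with $R=\sqrt{mn}$.
A matrix $Q$ attaining $\Phi(w)$ is a top eigenvector of a $d^2\times d^2$
matrix, and can be found in time $O(n^2d^4+d^6)=O(n^3)$. It gives the
supergradient $g_{ij}=1-\ip{Q,y_i-y_j}^2/(32C)$. After Step~1 we have
$|g_{ij}|\le2d^2$, so we may take $L=2nd^2$, and
$T=\lceil64d^4(n/m)^3\rceil=O(n^3)$ iterations suffice. To project onto $\cP$,
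subtract from each row the least $\lambda\ge0$ for which its entries, clipped to
$[0,1]$, sum to at most $m$, and then clip. Sorting finds $\lambda$ in time
$O(n\log n)$ per row. Thus Step~2 takes time $O(n^6)$, which dominates the other
steps.
\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:weight} and~\ref{lem:close}}

\begin{proof}[Proof of Lemma~\ref{lem:weight}]
Let $u\in\cP$ be the indicator of $G\times G$. Any real numbers $a_i$ satisfy
$\sum_{i,j\in G}(a_i-a_j)^2\le2m\sum_{i\in G}a_i^2$. Taking $a_i=\ip{Q,z_i}$ and
using~\eqref{eq:good} gives $\Phi(u)\le8Cm^2$. So $F(u)\ge3m^2/4$, hence
$F(w)\ge0$, and therefore $\Phi(w)\le32C\sum_is_i\le32Cmn$.

Now form $w'\in\cP$ from $w$ by replacing each row $i\in G$ with the same row of
$u$. Then $w'\le w+u$ entrywise, so $\Phi(w')\le\Phi(w)+8Cm^2$. Near-optimality
of $w$ gives
\[
\frac{m^2}4\ \ge\ F(w')-F(w)\ \ge\ m^2-\sum_{i\in G}s_i-\frac{m^2}4 .\qedhere
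\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:close}]
Let $c_j=\sum_{i\in G}w_{ij}$ be the weight that $j$ receives from $G$. Since
$z_j=(y_j-y_i)+z_i$, Lemma~\ref{lem:weight} and~\eqref{eq:good} give, for
$\|Q\|_F=1$,
\begin{equation}\label{eq:nbrs}
\sum_jc_j\ip{Q,z_j}^2=\sum_{i\in G}\sum_jw_{ij}\ip{Q,z_j}^2
\le2\Phi(w)+2\sum_{i\in G}s_i\ip{Q,z_i}^2\le72Cmn .
\end{equation}
Fix $i\in G$, so that $w_{ij}=0$ whenever $c_j=0$. We have
$s_i(M_i-\Pi_*)=\sum_jw_{ij}z_j$. By Cauchy--Schwarz and~\eqref{eq:nbrs},
\[
s_i^2\,\|M_i-\Pi_*\|_F^2=\max_{\|Q\|_F=1}\Bigl(\sum_jw_{ij}\ip{Q,z_j}\Bigr)^2
\le72Cmn\sum_{j:\,c_j>0}\frac{w_{ij}^2}{c_j}.
\]
Sum over $i\in G$. Each $j$ contributes at most $1$ to the last sum, because
$\sum_{i\in G}w_{ij}^2\le c_j$.
\end{proof}

\section{Bounded Variance under Sampling}

It remains to find a good set, which we do by a standard truncation.

\begin{lemma}\label{lem:sample}
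Under the hypotheses of Theorem~\ref{thm:main}, with probability at least
$0.995$ there is a good set $G\subseteq\cI$ with $\|x_i\|_2^2\le3\sqrt C\,d$ for
all $i\in G$.
\end{lemma}

\begin{proof}
Let $N=\alpha n$. Regard the $z_i$ with $i\in\cI$ as independent vectors in
$\R^{d^2}$. Definition~\ref{def:var} reads $\E z_iz_i^\top\preceq C\cdot\Id$, so
$\E\|z_i\|^2\le Cd^2$. Call an inlier \emph{short} if $\|z_i\|^2\le4Cd^2$. This
has probability at least $3/4$, so by Chebyshev's inequality there are at least
$m$ short inliers, except with probability $4/N$.

Let $S=\sum_{i\text{ short}}z_iz_i^\top$. Then $\E S\preceq CN\cdot\Id$, and by
independence
\[
\E\|S-\E S\|_F^2\le\sum_{i\in\cI}\E\bigl[\|z_i\|^4\,\mathbf 1_{i\text{ short}}\bigr]
\le4C^2d^4N .
\]
By Markov's inequality, $\|S-\E S\|_F\le CN$ except with probability $4d^4/N$.
In that case $S\preceq2CN\cdot\Id\preceq4Cm\cdot\Id$, so any $m$ short inliers
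form a good set. They satisfy
$\|x_i\|_2^2=\|y_i\|_F\le2\sqrt C\,d+\sqrt d\le3\sqrt C\,d$. The total failure
probability is at most $8d^4/N\le0.005$.
\end{proof}

\appendix
\section{Hypercontractivity Alone Does Not Suffice}\label{app}

This appendix justifies Remark~\ref{rem:hyp} and plays no part in the proof of
Theorem~\ref{thm:main}. Write $p_Q(x)=x^\top Qx-\E\,x^\top Qx$. In~\cite{BK21},
a distribution is $(C,2h)$-certifiably hypercontractive if
$(Ch)^{2h}(\E p_Q^2)^h-\E p_Q^{2h}$ is a sum of squares of polynomials in the
entries of $Q$.

\begin{proposition}
Let $K\ge3$ and $\ell\ge1$ be integers, and put $\alpha=1/K$ and $d=K\ell$.
There is a family of mean-zero distributions on $\R^d$, whose covariances are
projectors and which are $(8,2h)$-certifiably hypercontractive for all $h$, with
the following property. For any sample size, an algorithm that achieves error
below $\sqrt{\ell/2}$ with probability $0.99$ on the whole family needs a list
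of size at least $0.99\binom K2$.
\end{proposition}

Taking $\ell\gg K^2$ shows that error $O(1/\alpha)$ then requires
$\Omega(1/\alpha^2)$ candidates.

\begin{proof}
Split the coordinates into blocks $B_1,\dots,B_K$ of size $\ell$. Let $\cU_a$ be
the law of $\sqrt2\,g$, where $g$ has independent uniform signs on $B_a$ and is
zero elsewhere. For $a<b$, the mixture $\cD_{ab}=\frac12(\cU_a+\cU_b)$ has mean
$0$, and its covariance is the coordinate projector $\Pi_{ab}$ onto
$B_a\cup B_b$.

Put $t=\sum_{k\in B_a}Q_{kk}-\sum_{k\in B_b}Q_{kk}$, and for $c\in\{a,b\}$ put
$f_c=\sum_{j\ne k\in B_c}Q_{jk}g_jg_k$ and $V_c=\E f_c^2$. On the two components
of $\cD_{ab}$, the polynomial $p_Q$ equals $t+2f_a$ and $-t+2f_b$ respectively.
Hence $\E p_Q^2=t^2+2V_a+2V_b$. Kauers, O'Donnell, Tan and Zhou~\cite{KOTZ14}
give an SoS proof, in the coefficients of $f$, that
$\E f^{2h}\le(2h-1)^{2h}(\E f^2)^h$ for $f$ of degree at most $2$ in uniform
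signs. Combining it with the SoS inequality
$(u+v)^{2h}\le2^{2h-1}(u^{2h}+v^{2h})$ gives an SoS proof of
\[
\E p_Q^{2h}\le(8h)^{2h}\bigl(t^{2h}+V_a^h+V_b^h\bigr)\le(8h)^{2h}(\E p_Q^2)^h .
\]
The last step holds because $t^2$, $V_a$ and $V_b$ are sums of squares.

Given $\alpha n$ inliers from $\cD_{ab}$, the adversary adds fresh draws from
each $\cU_c$ until every block has exactly $\alpha n$ points, and shuffles the
result. The law of the input is then the same for all pairs $a<b$. The
projectors $\Pi_{ab}$ are at mutual distance at least $\sqrt{2\ell}$, so a
candidate is at distance less than $\sqrt{\ell/2}$ from at most one of them.
Summing the success probabilities over all pairs shows that the expected list
size is at least $0.99\binom K2$.
\end{proof}

\end{document}
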